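\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scal}{\mathit{scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}

\title{Spinors in a Potential Well and $C^0$-Limits of Metrics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Using one linear equation on a small ball, we give a short proof of Gromov's theorem:

{\it if $C^2$-smooth Riemannian metrics with scalar curvatures bounded from below by a continuous function $\kappa$ converge locally uniformly to a $C^2$-smooth metric $g$, then $\scal_g\geq\kappa$.}

The equation is the Dirac equation of an approximating metric, twisted by the spinors of the limit metric and confined by a potential. The proof works in all dimensions and needs no minimal hypersurfaces, no Ricci flow and no Atiyah--Singer theorem. It extends to uniformly bi-Lipschitz metrics that converge only in measure.
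\end{abstract}

\section{Metrics on a Ball and their Limits.}

Let $B\subset\mathbb R^n$ be the closed unit ball and let
$$\rho(x)=\tfrac12(1-|x|^2).$$
A {\it metric} always means a $C^2$-smooth Riemannian metric. For metrics $g$ and $h$ on $B$, we write $|h-g|$ for the pointwise Euclidean norm of their difference and $\|h-g\|$ for its maximum. The curvature tensor is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, and $\Delta=\dv\operatorname{grad}$.

Call a metric $g$ on $B$ {\it almost Euclidean} if

\smallskip
$\bullet_{conv}$ \ $-\Hess_g\rho\geq\frac78\,g$;

\smallskip
$\bullet_{curv}$ \ $|g(R^g(u,v)w,z)|\leq n^{-4}$ for all $g$-unit vectors $u,v,w,z$.

\smallskip
\noindent Every metric sufficiently $C^2$-close to the Euclidean one has these properties.

\subsection{Comparison Inequality and $C^0$-Limits.}

Our purpose is to prove the following result of Gromov \cite[1.8, 4.9]{billiards}.

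\medskip
\textbf{$C^0$-Limit Theorem.} {\it Let $X$ be a smooth manifold and $\kappa$ a continuous function on $X$. If metrics $g_m$ with $\scal_{g_m}\geq\kappa$ converge locally uniformly to a metric $g$, then $\scal_g\geq\kappa$.}

\medskip
It follows by rescaling from a quantitative statement on $B$.

\medskip
\textbf{Comparison Inequality.} {\it For every almost Euclidean metric $g$ on $B$ there are $C,\varepsilon_0>0$ such that all metrics $h$ with $\|h-g\|\leq\varepsilon_0$ satisfy}
$$\min_B\,(\scal_h-\scal_g)\leq C\,\|h-g\|.$$

We shall attach to the pair $(g,h)$ a Dirac operator $P$ with a potential that blows up at $\partial B$. Its kernel is non-zero for {\it all} $g$ and $h$. In the Lichnerowicz formula for $P^2$, the only zero order term that contains derivatives of $h$ is $\frac14\scal_h$. The inequality results from applying this formula to an element of the kernel. No estimate on this element is needed, and we never ask whether it converges as $h\to g$.

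\subsection{On Earlier Proofs and Borrowed Ideas.}

Gromov's proof in \cite{billiards} detects negative scalar curvature by small mean convex cubes. It carries these over to nearby metrics by geometric measure theory and ends with the non-existence of metrics with $\scal>0$ on tori. A variant in \cite{lectures} rests on a comparison theorem for convex Euclidean domains.

Bamler's proof \cite{bamler} uses the Koch--Lamm theory \cite{koch-lamm} of the Ricci--DeTurck flow with rough initial data. It is localized by Gaussian bounds for the heat kernel of the evolving metric and an iteration over scales. Lee \cite{lee} made this method quantitative. For $n=3$, Mazurowski and Yao found proofs by harmonic functions \cite{my1} and by $\mu$-bubbles \cite{my2}. In that dimension, \cite{my1} contains the comparison inequality with $\|h-g\|^q$, $q<\frac12$, on the right, and with $q=1$ for smooth rotationally symmetric $g$.

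None of these results is used below. We rely on four textbook facts: the Lichnerowicz formula, Rellich's compactness theorem, interior elliptic regularity, and the stability of the index of an operator under small perturbations.

The devices we combine are all known. Twisting by the spinors of a comparison metric is the method of Llarull \cite{llarull} and Goette--Semmelmann \cite{goette}, which Lott \cite{lott} extended to manifolds with boundary. For $h=g$ our operator is Witten's deformation of $d+d^*$ \cite{witten}, and its Euclidean model is a version of the oscillator of index one \cite[19.2]{hormander}. Dirac operators with potentials were used to localize scalar curvature arguments by Cecchini and Zeidler, among others; see \cite{cecchini-zeidler}. Keeping the term $|\nabla\psi|^2$ and bounding it by a scalar spectral inequality is familiar from estimates such as Davaux's \cite{davaux}.

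What we add is the observation that Witten's potential, on a small ball, takes over the roles of both the curvature sign condition and the boundary mean curvature condition in comparison theorems such as Lott's. Unlike mean curvature, the resulting terms are stable under $C^0$-perturbations of $h$.

\section{Dirac Operator of a Pair of Metrics.}

In this section $g$ and $h$ are arbitrary metrics on $B$, unless stated otherwise.

\subsection{Two Clifford Actions.}

Let $\Lambda=\Lambda^*\mathbb R^n$ with its usual scalar product. Let $\one\in\Lambda^0$ be the unit, and denote by $\psi^\perp$ the component of $\psi\in\Lambda$ normal to $\one$. Let $a_i^*$ be exterior multiplication by the $i$-th basis vector $\mathbf e_i$, and let $a_i$ be its adjoint. The skew operators $c_i=a_i^*-a_i$ and the symmetric operators $\hat c_i=a_i^*+a_i$ satisfy
$$c_ic_j+c_jc_i=-2\delta_{ij},\qquad \hat c_i\hat c_j+\hat c_j\hat c_i=2\delta_{ij},\qquad c_i\hat c_j+\hat c_jc_i=0.$$
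They define two commuting spin representations of $\mathfrak{so}(n)$ by skew operators,
$$\sigma(A)=\tfrac14\sum_{k,l}A_{kl}\,c_kc_l,\qquad \hat\sigma(A)=-\tfrac14\sum_{k,l}A_{kl}\,\hat c_k\hat c_l,\qquad A_{kl}=\langle A\mathbf e_k,\mathbf e_l\rangle.$$
Here $[\sigma(A),c_k]=\sum_lA_{kl}c_l$ and $[\hat\sigma(A),\hat c_k]=\sum_lA_{kl}\hat c_l$, while $\sigma(A)$ commutes with $\hat c_k$ and $\hat\sigma(A)$ with $c_k$. Since $c_kc_l\one=\hat c_k\hat c_l\one$ for $k\neq l$, we have
\begin{equation}\label{vacuum}
(\sigma(A)+\hat\sigma(A))\one=0.
\end{equation}

Apply the Gram--Schmidt process to the coordinate frame on $B$ to get an $h$-orthonormal frame $e_i$ and a $g$-orthonormal frame $\hat e_i$. Let $\omega_{kl}=h(\nabla^he_k,e_l)$ and $\hat\omega_{kl}=g(\nabla^g\hat e_k,\hat e_l)$ be the Levi-Civita connection forms. On functions $\psi:B\to\Lambda$ define
$$\nabla=d+\sigma(\omega)+\hat\sigma(\hat\omega),\qquad D=\sum_ic_i\nabla_{e_i}.$$
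The connection $\nabla$ preserves the scalar product and the parity of degrees. Its curvature is $F=\sigma(R^h)+\hat\sigma(R^g)$, each curvature endomorphism being written in its own frame. For $c(v)=\sum h(v,e_i)c_i$ and $\hat c(v)=\sum g(v,\hat e_i)\hat c_i$, the commutation rules give
\begin{equation}\label{parallel}
[\nabla_u,c(v)]=c(\nabla^h_uv),\qquad[\nabla_u,\hat c(v)]=\hat c(\nabla^g_uv).
\end{equation}

{\it Lichnerowicz Formula} \cite[II.5.3, II.8.2, II.8.8]{spin}. By the first identity in \eqref{parallel}, $D$ is the Dirac operator of a Dirac bundle over $(B,h)$. Hence it is formally self-adjoint for the volume $dv_h$, and
$$D^2=\nabla^*\nabla+\tfrac12\sum_{i,j}c_ic_jF(e_i,e_j),\quad\text{where}\quad \tfrac12\sum_{i,j}c_ic_j\,\sigma(R^h(e_i,e_j))=\tfrac14\scal_h.$$
These pointwise identities involve only the $2$-jets of $g$ and $h$, so $C^2$-smoothness suffices. Thus
$$D^2=\nabla^*\nabla+\tfrac14\scal_h+K_h,\qquad K_h=\tfrac12\sum_{i,j}c_ic_j\,\hat\sigma(R^g(e_i,e_j)).$$

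\subsection{Potential Well.}

In the interior of $B$ put
$$f=1/\rho,\qquad Z=\operatorname{grad}_gf,\qquad U=|Z|_g^2-\Delta_gf.$$
Then
\begin{equation}\label{hess}
|Z|_g^2=\rho^{-4}|d\rho|_g^2,\qquad \Hess_gf=-\rho^{-2}\Hess_g\rho+2\rho^{-3}\,d\rho\otimes d\rho.
\end{equation}
So $\rho^4U$ extends continuously to $B$, with positive boundary values $|d\rho|^2_g$. Consequently, for every $N\geq0$ there are $\alpha,\beta>0$, depending on $g$ and $N$, such that
\begin{equation}\label{wall}
U-N\rho^{-3}\geq\alpha\rho^{-4}-\beta.
\end{equation}

Our operator is
$$P=P_{g,h}=D+\hat c(Z).$$
It exchanges even and odd degrees. It is bounded from $W$ to $L^2$, where $W\subset H^1_0$ is the completion of the smooth functions $\psi$ with compact support in the interior of $B$ for the norm
$$\|\psi\|_W^2=\int\big(|d\psi|^2+\rho^{-4}|\psi|^2\big)\,dx.$$
Since $\hat c(Z)$ anticommutes with the $c_i$, the second identity in \eqref{parallel} gives
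$$P^2=D^2+|Z|_g^2+H_h,\qquad H_h=\sum_{i,j}\Hess_gf(e_i,\hat e_j)\,c_i\hat c_j.$$
Introduce the symmetric endomorphism
$$E_h=\tfrac14\scal_g+K_h+H_h+\Delta_gf=O(\rho^{-3}).$$
Integration by parts yields, for compactly supported $\psi$ and then by continuity for all $\psi\in W$,
\begin{equation}\label{main}
\begin{split}
\int|P\psi|^2dv_h=\int\Big(&|\nabla\psi|_h^2+U|\psi|^2+\langle E_h\psi,\psi\rangle\\
&+\tfrac14(\scal_h-\scal_g)|\psi|^2\Big)\,dv_h.
\end{split}
\end{equation}

The metric $h$ enters $E_h$ only through the vectors $e_i$. These are smooth functions of the {\it values} of $h$, and they equal $\hat e_i$ where $h=g$. Hence, if $L^{-1}g\leq h\leq Lg$, then pointwise
\begin{equation}\label{error}
|E_h-E_g|\leq const_{g,L}\cdot|h-g|\,\rho^{-3}.
\end{equation}

\textbf{Positivity Lemma.} {\it If $g$ is almost Euclidean, then}
$$\langle E_g\psi,\psi\rangle\geq\tfrac32\rho^{-2}|\psi^\perp|^2\geq0.$$

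{\it Proof.} Take $h=g$ and write $f_{ij}=\Hess_gf(e_i,e_j)$. This matrix is symmetric, so
$$H_g=\sum f_{ij}(a_i^*a_j-a_ia_j^*)=2\sum f_{ij}\,a_i^*a_j-\Delta_gf.$$
By \eqref{hess} and $\bullet_{conv}$ we have $(f_{ij})\geq\frac78\rho^{-2}$. Since $\sum a_i^*a_i$ multiplies $\Lambda^k$ by $k$,
$$\langle(H_g+\Delta_gf)\psi,\psi\rangle=2\sum f_{ij}\langle a_j\psi,a_i\psi\rangle\geq\tfrac74\rho^{-2}\sum|a_i\psi|^2\geq\tfrac74\rho^{-2}|\psi^\perp|^2.$$
The rest of $E_g$ is the symmetric operator
$$S=\tfrac14\scal_g+K_g=\tfrac12\sum c_ic_j\,(\sigma+\hat\sigma)(R^g(e_i,e_j)).$$
It kills $\one$ by \eqref{vacuum}. By $\bullet_{curv}$ its norm is at most $1$, and $1\leq\frac14\rho^{-2}$. Therefore $\langle S\psi,\psi\rangle=\langle S\psi^\perp,\psi^\perp\rangle\geq-\frac14\rho^{-2}|\psi^\perp|^2$. QED.

\medskip
The function $U$ is negative near the center of $B$. The term $|\nabla\psi|^2$ compensates for this.

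\medskip
\textbf{Hardy Inequality.} {\it Let $J=dv_g/dv_h$. For all $t\in[0,1]$ and $\psi\in W$,}
\begin{equation}\label{hardy}
\int|\nabla\psi|_h^2\,dv_h\geq\int\big(tJ\Delta_gf-t^2J^2|Z|_h^2\big)|\psi|^2\,dv_h.
\end{equation}

{\it Proof.} Both sides are continuous on $W$, so let $\psi$ be smooth with compact support. For $Y=tJZ$ we have
$$0\leq\sum_i|\nabla_{e_i}\psi+h(Y,e_i)\psi|^2=|\nabla\psi|_h^2+Y(|\psi|^2)+|Y|_h^2|\psi|^2.$$
Integrate against $dv_h$, and note that
$$\int Y(|\psi|^2)\,dv_h=t\int Z(|\psi|^2)\,dv_g=-t\int J\,\Delta_gf\,|\psi|^2\,dv_h.$$
QED.

\section{Harmonic Spinors and Scalar Curvature.}

\subsection{Solving $P\psi=0$.}

\textbf{Existence Lemma.} {\it For any two metrics $g$ and $h$ on $B$ there is a non-zero $\psi\in W$ with $P_{g,h}\psi=0$.}

\medskip
Recall two facts on bounded operators $T$ between Hilbert spaces \cite[19.1]{hormander}.

\smallskip
$\bullet_1$ If $\|\psi\|\leq const\cdot(\|T\psi\|+\|I\psi\|)$ for some compact operator $I$, then $T$ has finite dimensional kernel and closed range.

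\smallskip
$\bullet_2$ On the operators with these two properties, the index $\dim\ker T-\dim\operatorname{coker}T\in\mathbb Z\cup\{-\infty\}$ is locally constant in the norm topology.

\medskip
{\it Proof of the Lemma.} We show that the restriction $P^+:W^{even}\to L^2(B,\Lambda^{odd})$ has positive index.

The connection forms and the scalar curvatures are bounded on $B$, and $E_h=O(\rho^{-3})$. So \eqref{wall} and \eqref{main} give
$$\|\psi\|_W\leq const_{g,h}\cdot\big(\|P\psi\|_{L^2}+\|\psi\|_{L^2}\big).$$
The inclusion $W\subset L^2$ is compact by Rellich's theorem, so $\bullet_1$ applies to $P^+$ for every pair of metrics.

Join $g$ and $h$ to the Euclidean metric by linear segments. The coefficients of $D$ and of $\rho^2\hat c(Z)$ then vary continuously in the uniform norm on $B$, and so $P^+$ varies continuously in the operator norm. By $\bullet_2$ we may assume that both metrics are Euclidean, in which case
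$$P=\sum_ic_i\,\partial_i+\sum_i(\partial_if)\,\hat c_i.$$

{\it The kernel is non-zero.} The function $e^{-f}\one$ vanishes to infinite order at $\partial B$, so it lies in $W^{even}$. It is killed by $P$, because $c_i\one=\hat c_i\one$.

\smallskip
{\it The cokernel is zero.} If $\psi\in W$ is odd, then $\psi=\psi^\perp$. Hence \eqref{main}, the positivity lemma and \eqref{hardy} with $t=J=1$ give
\begin{equation}\label{odd}
\int|P\psi|^2dx\geq\tfrac32\int\rho^{-2}|\psi|^2dx.
\end{equation}
Let $\phi\in L^2(B,\Lambda^{odd})$ be normal to the range of $P^+$. Then $P\phi=0$ weakly in the interior of $B$, and $\phi$ is smooth there by elliptic regularity. For $\tau>0$ put $\eta=\max(\rho-\tau,0)$. The function $\eta\phi$ is Lipschitz with compact support in the interior, so it lies in $W$. Almost everywhere, $|P(\eta\phi)|=|d\eta|\,|\phi|\leq|\phi|$. By \eqref{odd},
$$\int|\phi|^2dx\geq\tfrac32\int(\eta/\rho)^2|\phi|^2dx\longrightarrow\tfrac32\int|\phi|^2dx\quad\text{as }\tau\to0.$$
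Thus $\phi=0$. QED.

\subsection{Proof of the Comparison Inequality.}

Let $g$ be almost Euclidean, and let $\varepsilon=\|h-g\|$ be so small that $\frac12g\leq h\leq2g$. Take $\psi$ from the existence lemma and insert it into \eqref{main} and \eqref{hardy}.

By \eqref{error} and the positivity lemma, $E_h\geq-O(\varepsilon\rho^{-3})$. Also $J=1+O(\varepsilon)$ and $|Z|_h^2=(1+O(\varepsilon))|Z|_g^2$, while $|Z|_g^2$ and $\Delta_gf$ are $O(\rho^{-4})$. All these constants depend only on $g$. So there is $C_1=C_1(g)>0$ such that, for all $t\in[0,1]$,
$$0\geq\int\Big(\tfrac14(\scal_h-\scal_g)+U+t\Delta_gf-t^2|Z|_g^2-C_1\varepsilon\rho^{-4}\Big)|\psi|^2dv_h.$$
By \eqref{wall} with $N=0$,
$$U+t\Delta_gf-t^2|Z|_g^2=(1-t)\big(U+t|Z|_g^2\big)\geq(1-t)(\alpha\rho^{-4}-\beta).$$
For $\varepsilon\leq\alpha/C_1$ choose $t=1-C_1\varepsilon/\alpha$. The terms with $\rho^{-4}$ cancel, and we are left with
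$$0\geq\int\Big(\tfrac14(\scal_h-\scal_g)-\frac{\beta C_1}{\alpha}\,\varepsilon\Big)|\psi|^2dv_h.$$
Since $\psi\neq0$, the inequality follows with $C=4\beta C_1/\alpha$. QED.

\subsection{Passage to the $C^0$-Limit.}

Let $x_0\in X$. (If $X$ has a boundary, it is enough, by continuity, to treat interior points.) Choose coordinates centered at $x_0$ with $g_{ij}(0)=\delta_{ij}$. The metrics
$$g^{(r)}=\sum g_{ij}(rx)\,dx_i\,dx_j$$
on $B$ converge in $C^2$ to the Euclidean metric as $r\to0$, so they are almost Euclidean for small $r$. Their scalar curvatures are $r^2\scal_g(rx)$.

Fix such an $r$ and rescale the $g_m$ in the same way. For large $m$ the comparison inequality gives
$$\min_{|x|\leq r}(\kappa-\scal_g)\leq\min_{|x|\leq r}(\scal_{g_m}-\scal_g)\leq Cr^{-2}\|g_m^{(r)}-g^{(r)}\|,$$
with $C$ independent of $m$. Letting first $m\to\infty$ and then $r\to0$, we obtain $\kappa(x_0)\leq\scal_g(x_0)$. This completes the proof of the $C^0$-limit theorem.

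\section{Weaker Limits and a Question.}

Gromov \cite[3.1.3]{lectures} asked whether convergence in measure is enough, in particular under a uniform bi-Lipschitz bound. For $n=3$, Mazurowski and Yao \cite{my3} showed that it is not enough without such a bound, and that with the bound it preserves $\scal\geq0$ on closed manifolds. Lee \cite{lee} treated all $n\geq3$ for bi-Lipschitz constants close to $1$. The existence lemma requires no closeness of $h$ to $g$, and so it gives the general case.

\medskip
\textbf{Limit in Measure Theorem.} {\it Let metrics $g_m$ on $X$ converge locally in measure to a metric $g$, and let $L^{-1}g\leq g_m\leq Lg$ for some constant $L$. If $\scal_{g_m}\geq\kappa$ for a continuous function $\kappa$, then $\scal_g\geq\kappa$.}

\medskip
{\it Proof.} Suppose not. Rescaling as in 3.3 and passing to a subsequence, we may assume that $g$ is almost Euclidean on $B$, that $g_m\to g$ almost everywhere, and that $\scal_{g_m}-\scal_g\geq4s$ on $B$ for a constant $s>0$.

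Take non-zero $\psi_m\in W$ with $P_{g,g_m}\psi_m=0$, and normalize $w_m=|\psi_m|$ by $\int w_m^2\,dv_g=1$. Kato's inequality $|dw_m|\leq|\nabla\psi_m|$, together with \eqref{main}, \eqref{error} and the positivity lemma, gives
\begin{equation}\label{measure}
\begin{split}
0\geq{}&\int\big(|dw_m|_{g_m}^2+|Z|_g^2\,w_m^2\big)\,dv_{g_m}\\
&+\int\big(s-\Delta_gf-const_{g,L}\cdot|g_m-g|\,\rho^{-3}\big)\,w_m^2\,dv_{g_m}.
\end{split}
\end{equation}
By \eqref{wall}, the $w_m$ are bounded in the scalar version of $W$. A subsequence converges to some $w$, weakly in $W$ and strongly in $L^2$; in particular $\int w^2dv_g=1$. Since $\rho^{-3}\leq\delta\rho^{-4}+\delta^{-3}$ for every $\delta>0$, we also have $\rho^{-3/2}w_m\to\rho^{-3/2}w$ in $L^2$.

The second integral in \eqref{measure} has the form $\int b_m\rho^{-3}w_m^2\,dx$, where the $b_m$ are uniformly bounded and converge almost everywhere. So it tends to $\int(s-\Delta_gf)\,w^2dv_g$.

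The first integral is the squared $L^2$-norm of $M_m(dw_m,\rho^{-2}w_m)$, where the $M_m$ are uniformly bounded matrix functions that converge almost everywhere. These products converge weakly in $L^2$, so this integral is lower semicontinuous. In the limit, integrating by parts,
$$0\geq s+\int\big(|dw|_g^2+Uw^2\big)\,dv_g=s+\int|dw+w\,df|_g^2\,dv_g>0,$$
a contradiction. QED.

\medskip
{\it Question.} The operator $P_{g,h}$ uses the connection of the limit metric, and its square uses the curvature. Can one compare two members $g_m$ and $g_{m'}$ of the sequence in a similar way, and so obtain information on limits that are merely continuous?

\end{document}
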